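\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Exp}{Exp}

\title{The Worst Pareto-Efficient Outcome of a Random Matching Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how low welfare can be in a Pareto-efficient assignment of $n$ objects to $n$ agents with independent, uniformly random preferences. The average rank is known to be bounded in the best assignment and to be about $\ln n$ under random serial dictatorship.

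First, we show that the largest average rank among all efficient matchings is $(\kappa/2+o(1))\ln^2 n$, where $\kappa=1.763\ldots$ solves $\kappa\ln\kappa=1$.

Second, we characterize by an integral inequality the upper tails that the rank distribution of an efficient matching can have. In particular, for $k\to\infty$ and $k=o(n)$, the largest fraction of agents that an efficient matching can leave with rank $k$ or worse is $(2+\sqrt2+o(1))(\ln k)/k$.

For private values, these results give the exact rate in the payoff equivalence theorem of Che and Tercieux.
\end{abstract}

\section{Introduction}

This paper asks how much welfare is guaranteed by Pareto efficiency alone. In a one-sided matching market each agent ranks the objects and receives one of them. A matching is efficient if no group of agents can gain by trading. Serial dictatorship and top trading cycles \citep{shapley1974} always return efficient matchings, and efficiency is often the only welfare requirement placed on a mechanism.

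The standard benchmark has $n$ agents, $n$ objects and independent, uniformly random preference lists. Much is known there about particular efficient matchings. Random serial dictatorship has average rank about $\ln n$ \citep{frieze1995,knuth1996}, and the best matching has bounded average rank \citep{parviainen2004,nikzad2022}. Far less is known about the other end of the efficient set, which determines the guarantee shared by all efficient mechanisms.

We find that this end lies a full logarithmic factor beyond random serial dictatorship. With high probability the worst efficient matching has average rank $(0.8816\ldots+o(1))\ln^2 n$. Behind this constant is a description of the possible rank distributions. At every rank scale $k$ with $1\ll k\ll n$, one family of inequalities decides, up to boundary cases, which tails occur in some efficient matching.

The inequalities come from a union bound over nested sets of objects, namely those that are picked last in a serial dictatorship. The main work is the converse. We must select agents who dislike a nested family of objects, at all scales simultaneously, and then match the rest of the market so that nobody else takes those objects.

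The closest earlier result is due to \citet{che2018}. They prove that in large markets all efficient mechanisms attain the utilitarian bound in the limit, for utilities with both common and idiosyncratic components. In our setting this says that every efficient matching has average rank $o(n)$. Their model is more general. We restrict to private values and obtain the order and the leading constant. An upper bound of order $\ln^2 n$ needs only a crude union bound, but we know of no earlier lower bound beyond order $\ln n$ and no earlier sharp constants.

\subsection{Literature}

Efficient matchings are exactly the outcomes of serial dictatorships \citep{abdulkadiroglu1998}. For an order chosen independently of the preferences, the expected sum of ranks is $(n+1)\sum_{i\le n}1/i-n$ \citep{knuth1996}. Our question amounts to choosing the order after seeing the preferences.

Several papers compare mechanisms by their unnormalized ranks in this market. \citet{ortega2023} compare the rank-minimizing mechanism with top trading cycles and deferred acceptance. \citet{ortega2026} show that every efficient mechanism that Pareto improves on deferred acceptance has expected average rank $O((\ln\ln n)^2)$. Our result shows how much of that guarantee is lost when only efficiency is required.

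We borrow three techniques. Exponential latent values, converted to ranks at the end, are used in the same way by \citet{ashlagi2023} for stable matchings. The combination of a weak second moment estimate with a bounded differences inequality over cells of vertices is due to \citet{frieze1990}. Finally, \citet{kalinowski2019} obtained the constant $2+\sqrt2$ for the largest empty triangular pattern in a random graph, in their study of zero forcing. They observed that the first moment must be applied to a subpattern. The computation in our Corollary~\ref{cor:tail} is the same optimization, and our inequalities extend it to patterns with varying thresholds.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and $z_+=\max(z,0)$. The exponential distribution with rate one is $\Exp(1)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Throughout, $\kappa=1.7632\ldots$ is the solution of $\kappa\ln\kappa=1$, so that
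\begin{equation}\label{eq:kappa}
\frac{\kappa+1}{1+\ln\kappa}=\kappa .
\end{equation}

\section{Model}

\paragraph{Setup.} There are $n$ agents and $n$ objects. Each agent has a strict preference list over all objects, and the lists are independent and uniformly random. A \emph{matching} $\mu$ is a bijection from agents to objects. The \emph{rank} $R_a(\mu)$ is the position of $\mu(a)$ on the list of agent $a$, with rank one for her first choice. We write $\bar R(\mu)=n^{-1}\sum_aR_a(\mu)$, and $R_{(1)}(\mu)\ge\dots\ge R_{(n)}(\mu)$ for the ranks sorted from worst to best.

\paragraph{Efficiency.} A matching is \emph{efficient} if no other matching is weakly preferred by every agent. The random set of efficient matchings is denoted by $\cP$. In a \emph{serial dictatorship} the agents choose in some order, and each takes her best remaining object.

\paragraph{Latent values.} The lists can be generated from independent variables $X_{ao}\sim\Exp(1)$, where agent $a$ prefers $o$ to $o'$ if $X_{ao}<X_{ao'}$. We call $X_{ao}$ the \emph{value} of $o$ for $a$. Smaller values are better, and a small value $x$ corresponds to a rank near $nx$.

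\section{Main results}

\begin{theorem}[Worst average rank]\label{thm:avg}
As $n\to\infty$,
\[
\frac{1}{\ln^2 n}\,\max_{\mu\in\cP}\bar R(\mu)\longrightarrow\frac{\kappa}{2}
\]
in probability and in $L^1$. Moreover, with probability $1-O(n^{-2})$, every efficient matching satisfies $\bar R(\mu)\le\frac\kappa2\ln^2n+O(\ln^{3/2}n)$.
\end{theorem}

A \emph{profile} is a nonincreasing function $y:[0,\infty)\to[0,\infty)$ with bounded support. Define
\[
\Gamma(y)=\sup_{t>0}\ \frac1t\int_0^\infty\big(y(u)\min(u,t)-1\big)_+\,du .
\]

\begin{theorem}[Attainable tails]\label{thm:profile}
Let $k=k_n\to\infty$ with $k=o(n)$, and put $r=(n\ln k)/k$. For a fixed profile $y$, let $\mathcal E$ be the event that some $\mu\in\cP$ satisfies
\begin{equation}\label{eq:attain}
R_{(j)}(\mu)\ge k\,y(j/r)\qquad\text{for all }j\in[n].
\end{equation}
If $\Gamma(y)<1$, then $\Pp(\mathcal E)\to1$. If $\Gamma(y)>1$, then $\Pp(\mathcal E)\to0$.
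\end{theorem}

\begin{corollary}[Number of poorly matched agents]\label{cor:tail}
If $k\to\infty$ and $k=o(n)$, then
\[
\frac{k}{n\ln k}\,\max_{\mu\in\cP}\#\{a:R_a(\mu)\ge k\}\longrightarrow 2+\sqrt2
\qquad\text{in probability.}
\]
\end{corollary}

\subsection{Discussion}

Under random serial dictatorship, a fraction of about $1/k$ of the agents have rank $k$ or worse. Corollary~\ref{cor:tail} says that an adversarial order can inflate this fraction by the factor $(2+\sqrt2)\ln k$, and by no more.

The average rank is the sum over $k$ of the fraction of agents with rank at least $k$. Summing the expression in Corollary~\ref{cor:tail} would give the constant $(2+\sqrt2)/2\approx1.71$, almost twice the true value $\kappa/2\approx0.88$. Hence no single matching is extremal at all scales. Theorem~\ref{thm:profile} describes the trade-off between nearby scales, and $\kappa$ is the largest constant $c$ for which the function $y(u)=c/u$ satisfies $\Gamma(y)\le1$.

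\subsection{Results for cardinal utilities}

Suppose that agent $a$ has utility $e^{-X_{ao}}$ for object $o$, so that utilities are independent and uniform on $[0,1]$. Let $Z(\mu)=\sum_a(1-e^{-X_{a\mu(a)}})$ be the amount by which total utility falls short of $n$.

\begin{corollary}\label{cor:cardinal}
We have $\max_{\mu\in\cP}Z(\mu)/\ln^2n\to\kappa/2$ in probability.
\end{corollary}

Thus, for uniform private values, the per capita utilities of all efficient matchings approach the utilitarian bound at the exact worst-case rate $(\kappa/2)(\ln^2n)/n$.

\section{Intuition and Proof Ideas}

This section is informal and is not used in the proofs.

\subsection{Intuition}

Number the agents of a serial dictatorship backwards, so that agent $i$ chooses from $i$ objects, and let $x_i$ be her value for the object she takes. Consider the last $s$ objects and put $L=\ln(n/s)$. There are about $e^{sL}$ possibilities for this set.

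Agent $i$ has value at least $x_i$ for $\min(i,s)$ of these objects. For a fixed agent this has probability $\exp(-x_i\min(i,s))$. She can, however, be chosen from the whole population, which pays for an exponent of about $L$. The excess must be paid for by the choice of the objects. We therefore expect
\begin{equation}\label{eq:heur}
\sum_i\big(x_i\min(i,s)-L\big)_+\lesssim sL\qquad\text{for every }s.
\end{equation}
After rescaling, this is the condition $\Gamma(y)\le1$. For $x_i=c\ln(n/i)/i$, the left side of \eqref{eq:heur} is about $sL\cdot c\ln c$. So the largest feasible $c$ is $\kappa$, and then $\sum_ix_i\approx(\kappa/2)\ln^2n$.

\subsection{Proof sketch}

\paragraph{Upper bounds.} Lemma~\ref{lem:chain} is a rigorous form of \eqref{eq:heur}. Adding these inequalities with weights $s^{-2}$ shows that no sequence $(x_i)$ does better than the one above.

\paragraph{Lower bounds.} We build an efficient matching in layers, starting from the agents who choose last.
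\begin{enumerate}
\item[(a)] We reserve a small set of agents, and a small set of objects that are nobody's first or second choice.
\item[(b)] Inside the reserve we find groups of agents who dislike a nested family of objects. The inequalities \eqref{eq:heur} are exactly what is needed to control the second moment.
\item[(c)] We repeat (b) on a geometric sequence of scales.
\item[(d)] We match the remaining agents to objects that they prefer to all the objects selected so far. Pareto improvements within the layers then give an efficient matching that respects the layers.
\end{enumerate}

\section{Preliminaries}

The lemmas of this section are standard in nature. Their proofs are in Appendix~\ref{app:prelim}.

\subsection{Efficient matchings and ranks}

\begin{lemma}\label{lem:sd}
A matching is efficient if and only if its pairs can be labeled $(a_1,o_1),\dots,(a_n,o_n)$ so that each $a_i$ prefers $o_i$ to $o_1,\dots,o_{i-1}$. Equivalently, it is the outcome of the serial dictatorship with order $a_n,\dots,a_1$.
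\end{lemma}

For $\mu\in\cP$ we always fix such a labeling and write $x_i=X_{a_io_i}=\min_{j\le i}X_{a_io_j}$.

\begin{lemma}\label{lem:rank}
Let $0<\eta\le1$. With probability at least $1-n^{-2}$, for all $a$ and $o$, the rank of $o$ on the list of $a$ is at most $1+(1+\eta)n(1-e^{-X_{ao}})+8\eta^{-1}\ln n$.
\end{lemma}

\subsection{Matchings in random bipartite graphs}

\begin{lemma}\label{lem:gnp}
Consider a bipartite graph with $N$ vertices on each side and independent edges of probability $p$, where $d=pN\ge8$. With probability at least $1-3e^{-d/4}$, it has a matching that misses at most $Ne^{1-d/8}$ vertices on each side.
\end{lemma}

\begin{lemma}\label{lem:two}
Suppose that each of at most $n/(2e^2)$ agents independently picks a uniformly random pair of the $n$ objects. With probability at least $1-2/n$, the agents can be assigned distinct objects from their pairs.
\end{lemma}

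We also use the bounded differences inequality \citep{mcdiarmid1989}. Let $f$ be a function of $N$ independent random elements, and suppose that changing any one of them changes $f$ by at most $1$. Then $\Pp(f\le\E f-t)\le e^{-2t^2/N}$ for all $t\ge0$.

\section{Regularity of values in efficient matchings}\label{sec:upper}

\subsection{An inequality for nested sets of objects}

\begin{lemma}\label{lem:chain}
Fix integers $1\le s_1<\dots<s_J=s\le n$, a number $\eta\in(0,1]$, and $H\ge\ln(enJ/s)$. Let $\langle i\rangle$ be the largest $s_j$ not exceeding $i$, or $0$ if there is none. With probability at least $1-n^{-2}e^{-s}$, every $\mu\in\cP$ satisfies
\begin{equation}\label{eq:chain}
\sum_{i=1}^n\big(x_i\langle i\rangle-H\big)_+\le(1+\eta)\big(s(H+2/\eta)+2\ln n\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a chain $O_1\subset\dots\subset O_J$ of sets of objects with $|O_j|=s_j$, and put
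\[
W_a=\max_{j\le J}\ s_j\min_{o\in O_j}X_{ao}.
\]
The $W_a$ are independent, and each is a maximum of $J$ variables with law $\Exp(1)$. Hence $\Pp(W_a>H+u)\le Je^{-H-u}\le(s/n)e^{-u}$ for $u\ge0$. With $\lambda=1/(1+\eta)$,
\[
\E\, e^{\lambda(W_a-H)_+}\le1+\frac sn\int_0^\infty\lambda e^{\lambda u-u}\,du=1+\frac{s}{\eta n}.
\]
By Markov's inequality, $\sum_a(W_a-H)_+$ exceeds the right side of \eqref{eq:chain} with probability at most
\[
\exp\big(s/\eta-s(H+2/\eta)-2\ln n\big)\le n^{-2}e^{-s}e^{-sH}.
\]
There are at most $\binom nsJ^s\le e^{sH}$ chains, so with the stated probability the bound holds for all of them. Given $\mu\in\cP$, take $O_j=\{o_1,\dots,o_{s_j}\}$. Then $W_{a_i}\ge x_i\langle i\rangle$, and \eqref{eq:chain} follows.
\end{proof}

\subsection{Upper bound on the average rank}

\begin{proposition}\label{prop:upper}
With probability $1-O(n^{-2})$, both $Z(\mu)$ and $\bar R(\mu)$ are at most $\frac\kappa2\ln^2n+O(\ln^{3/2}n)$ for every $\mu\in\cP$.
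\end{proposition}

\begin{proof}
Let $\eta=(\ln n)^{-1/2}$. For each $s\in[n]$, apply Lemma~\ref{lem:chain} to the grid consisting of $s$ and those integers $\lceil(1+\eta)^j\rceil$, $j\ge0$, that are smaller than $s$. Then $J=O(\ln^{3/2}n)$ and $\langle i\rangle\ge\min(i,s)/(1+\eta)$. We may take $H=\ln(n/s)+O(\ln\ln n)$. The failure probabilities sum to at most $n^{-2}$.

Put $z_i=1-e^{-x_i}\le\min(x_i,1)$, so that $Z=Z(\mu)=\sum_iz_i$. Multiply \eqref{eq:chain} by $1+\eta$. For a large absolute constant $C$ and $\Lambda_s=\ln(n/s)+C\sqrt{\ln n}$, we get
\begin{equation}\label{eq:star}
\sum_{i=1}^n\big(z_i\min(i,s)-\Lambda_s\big)_+\le s\Lambda_s+8\ln n\qquad\text{for all }s\in[n].
\end{equation}

Divide \eqref{eq:star} by $s^2$ and sum over $s$. The right side becomes $\frac12\ln^2n+O(\ln^{3/2}n)$. On the left, keep for each $i$ only the terms with $s\ge t_i:=\lceil i/\kappa\rceil$, and drop the positive part. We have
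\[
\sum_{s=t_i}^n\frac{\min(i,s)}{s^2}\ge\int_{t_i}^n\frac{\min(i,u)}{u^2}\,du\ge1+\ln\kappa-\frac\kappa i-\frac in,
\qquad
\sum_{s=t_i}^n\frac{\Lambda_s}{s^2}\le(\Lambda_i+1)\Big(\frac\kappa i+\frac{\kappa^2}{i^2}\Big).
\]
The last expression sums over $i$ to $\frac\kappa2\ln^2n+O(\ln^{3/2}n)$. Therefore
\[
(1+\ln\kappa)Z\le\frac{\kappa+1}2\ln^2n+O(\ln^{3/2}n)+\kappa\sum_i\frac{z_i}i+\frac1n\sum_iiz_i .
\]
Splitting at $i=\ln n$ gives $\sum_iz_i/i\le1+\ln\ln n+Z/\ln n$. Taking $s=n$ in \eqref{eq:star} gives $n^{-1}\sum_iiz_i=O(\sqrt{\ln n})$. The bound on $Z$ now follows from \eqref{eq:kappa}.

Finally, by Lemma~\ref{lem:rank}, with probability at least $1-n^{-2}$ every matching satisfies
\begin{equation}\label{eq:RZ}
\bar R(\mu)\le1+(1+\eta)Z(\mu)+8\ln^{3/2}n .
\end{equation}
This gives the bound on $\bar R$.
\end{proof}

\subsection{Profiles that cannot be attained}

\begin{proof}[Proof of Theorem~\ref{thm:profile} when $\Gamma(y)>1$]
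Choose $t$ with $\int(y(u)\min(u,t)-1)_+\,du>t$. Decreasing $y$ slightly, we may assume that it takes finitely many values. Fix $\eta\in(0,1)$ and an integer $J$ such that
\begin{equation}\label{eq:violate}
\int_0^\infty\Big((1-\eta)\,y(u)\big(\min(u,t)-t/J\big)_+-1\Big)_+du>(1+\eta)t .
\end{equation}

Call an agent \emph{exceptional} if, for some positive value $c$ of $y$, at least $ck$ objects have value at most $(1-\eta)ck/n$ for her. By the Chernoff bound this has probability $e^{-\Omega(k)}$. So there is a deterministic integer $q=o(r)$ such that w.h.p.\ at most $q$ agents are exceptional. Any other agent with rank at least $ck$ has value greater than $(1-\eta)ck/n$. Thus, if $\mu\in\cP$ satisfies \eqref{eq:attain}, its values sorted in decreasing order satisfy
\[
x_{(j)}\ge(1-\eta)\,\frac kn\,y\Big(\frac{j+q}r\Big).
\]

Apply Lemma~\ref{lem:chain} with $s_j=jg$ for $j\le J$, where $g=\lceil tr/J\rceil$. Then $s=(t+o(1))r$ and $\langle i\rangle\ge(\min(i,s)-g)_+$. Since $n/s=O(k/\ln k)$, we may take $H=\ln k$.

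The function $w\mapsto(w-H)_+$ is convex and nondecreasing, and $\langle i\rangle$ is nondecreasing in $i$. Hence exchanging $x_i$ and $x_{i'}$ when $i<i'$ and $x_i<x_{i'}$ does not increase the left side of \eqref{eq:chain}. We may therefore replace $x_i$ by $x_{(i)}$ there.

Now divide \eqref{eq:chain} by $r\ln k$. Because $rk/n=\ln k$, the left side is at least the integral in \eqref{eq:violate} minus $o(1)$. The right side tends to $(1+\eta)t$, because $r\ln k=(n/k)\ln^2k\gg\ln n$. This contradicts \eqref{eq:violate} for large $n$.
\end{proof}

\section{Efficient matchings with large ranks}\label{sec:lower}

In this section we generate the lists in a slightly different way. Each agent first draws two distinct \emph{favorites} uniformly at random and gives them ranks one and two. She orders the other objects by the values $X_{ao}$, which are defined for all pairs and are independent of the favorites. The lists are again independent and uniform.

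Let $D=D_n\to\infty$ with $D^3\le n$, and put $m=\lfloor n/D^3\rfloor$. The expected number of objects that are nobody's favorite is $(e^{-2}+o(1))n$. By bounded differences, this number is w.h.p.\ at least $n/10$. We \emph{reserve} the first $m$ agents. We also reserve $m$ objects, chosen as a function of the favorites, and chosen to be nobody's favorite whenever this is possible. All statements about preferences below are made on the high probability event that it is possible. On this event every agent orders the reserved objects by their values.

\subsection{Towers and their completion}

\begin{definition}
A \emph{tower} is a sequence of \emph{levels} $(A_1,O_1),\dots,(A_q,O_q)$, consisting of disjoint sets of agents and disjoint sets of objects, with bijections $\nu_j:A_j\to O_j$ such that every $a\in A_j$ prefers $\nu_j(a)$ to every object in $O_1\cup\dots\cup O_{j-1}$.
\end{definition}

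\begin{lemma}\label{lem:complete}
Suppose that a tower contains all but $\ell$ agents. Then there is an efficient matching in which, for every $j$, all but at most $\ell$ agents of $A_j$ receive an object in $O_1\cup\dots\cup O_j$.
\end{lemma}

\begin{proof}
Apply Pareto improvements within each level until $\nu_j$ is efficient for the submarket $(A_j,O_j)$. The result is still a tower. By Lemma~\ref{lem:sd}, each $\nu_j$ is the outcome of a serial dictatorship in its submarket. Concatenate these orders, from level $q$ down to level $1$. In the market restricted to the tower, the resulting serial dictatorship gives each $a\in A_j$ the object $\nu_j(a)$.

Run the same order in the full market, with the $\ell$ other agents last. The outcome is efficient. Whenever an agent of the tower chooses, the available objects are those of the restricted run together with exactly $\ell$ extra objects. Indeed, she either makes the same choice as in the restricted run, or she takes an extra object and her former choice becomes extra. So when level $j$ begins, exactly $\ell$ available objects lie outside $O_1\cup\dots\cup O_j$.
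\end{proof}

The next proposition shows that the rest of the market can be placed on top of any tower in the reserve.

\begin{proposition}\label{prop:top}
Consider a tower of reserved agents and objects that is a function of the favorites and of the values of the reserved agents. W.h.p.\ it can be extended by one top level so that at most $ne^{1-D/20}$ agents remain outside.
\end{proposition}

\begin{proof}
Let $A^*$ and $O^*$ be the agents and objects of the tower, and put $\theta=D/n$. Call an unreserved agent $a$ \emph{short} if $X_{ao}\le\theta$ for some $o\in O^*$. Given the favorites and the values of the reserved agents, these events are independent, with probability at most $m\theta\le D^{-2}$. Using independent coins, declare further agents short so that this conditional probability is exactly $D^{-2}$.

Let $Y$ consist of the reserved agents and the short agents. Then $Y$ is independent of the favorites, and $\E|Y|\le2n/D^2$. So w.h.p.\ $|Y|\le n/(2e^2)$. By Lemma~\ref{lem:two}, w.h.p.\ the agents of $Y\setminus A^*$ can be assigned distinct favorites. These objects lie outside $O^*$ and are preferred to all of $O^*$.

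There remain $N=n-|Y|\ge0.9n$ agents, and $N$ objects that are neither in $O^*$ nor just assigned. The values between them have not been examined. Join such an agent $a$ to such an object $o$ if $X_{ao}\le\theta$. Since $a$ is not short and has no favorite in $O^*$, she then prefers $o$ to all of $O^*$. The edges are independent with probability at least $\theta/2$, so Lemma~\ref{lem:gnp} applies with $d\ge0.45D$. The matching it provides, together with the assignment of $Y\setminus A^*$, is the required level.
\end{proof}

\subsection{Building the levels of one scale}

Call positive numbers $v_1,\dots,v_B$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{b=1}^B\big(v_b\min(b,t)-1\big)_+\le t\qquad\text{for all }t\in[B].
\end{equation}
Taking $t=1$ shows that $v_b\le2$. Admissibility also implies that
\begin{equation}\label{eq:bilinear}
\sum_{c\le b}v_b\alpha_b\beta_c\le\sum_b\alpha_b+\sum_c\beta_c\qquad\text{for all }\alpha,\beta\in[0,1]^B .
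\end{equation}
To see this, note that both sides are affine in each coordinate, so we may assume $\alpha,\beta\in\{0,1\}^B$. With $t=\sum_c\beta_c$, the left side is at most $\sum_b\alpha_bv_b\min(b,t)$, which is at most $\sum_b\alpha_b+t$ by \eqref{eq:adm}.

\begin{proposition}\label{prop:window}
Fix admissible $v_1,\dots,v_B$ and $\eta\in(0,1/4)$. Let $h$ and $M\ge2$ be integers with $L:=\ln M\le h$, and put
\[
\tau_b=(1-3\eta)v_bL/h .
\]
Suppose we are given $BhM$ reserved agents whose values have not been examined, $BhM$ reserved objects, and a set $O^-$ of at most $\eta h/2$ other reserved objects. Using only the values of these agents for these objects and for $O^-$, one can choose among them disjoint levels $(A_b,O_b)$, $b\in[B]$, with bijections $\nu_b$, such that:
\begin{enumerate}
\item[(i)] every $a\in A_b$ prefers $\nu_b(a)$ to every object in $O^-\cup O_1\cup\dots\cup O_{b-1}$;
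\item[(ii)] $X_{ao}>\tau_b$ for all $a\in A_b$ and $o\in O^-\cup O_1\cup\dots\cup O_b$;
\item[(iii)] $|A_b|\le h$ and $\E(h-|A_b|)\le\varepsilon(M)h$, where $\varepsilon$ depends only on $v$ and $\eta$, and $\varepsilon(M)\to0$ as $M\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau_b'=(1-2\eta)v_bL/h$. Split the agents into $B$ groups, each made of $h$ cells of size $M$, and do the same with the objects. An agent $a$ of group $b$ is \emph{blocked} if $X_{ao}\le\tau_b'$ for some $o\in O^-$. She \emph{conflicts} with an object $o$ of group $c$ if either $c<b$ and $X_{ao}\le\tau_b'$, or $c=b$ and $X_{ao}\le\tau_b$. A \emph{selection} takes at most one member from each of the $2Bh$ cells and contains no blocked agent and no conflict. Let $\Delta$ be the least number of cells that a selection leaves unused.

\emph{Second moment.} Let $N$ be the number of selections that use every cell. Consider two candidates, each taking one member from every cell. Suppose they share $I_b$ agents in group $b$ and $J_c$ objects in group $c$. The probability that both are selections, divided by the product of the two individual probabilities, is at most
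\[
\exp\Big(\sum_b\tau_b'|O^-|I_b+\sum_{c\le b}\tau_b'I_bJ_c\Big)\le\exp\Big((1-\eta)L\Big(\sum_bI_b+\sum_cJ_c\Big)\Big).
\]
Here we used $\tau_b'|O^-|\le\eta L$, and \eqref{eq:bilinear} with $\alpha_b=I_b/h$ and $\beta_c=J_c/h$. All candidates are equally likely to be selections. Two uniformly random candidates agree in each cell independently with probability $1/M$. Hence
\[
\frac{\E N^2}{(\E N)^2}\le\big(1+M^{-1}M^{1-\eta}\big)^{2Bh}\le\exp(2BhM^{-\eta}).
\]
By the Cauchy--Schwarz inequality, $\Pp(\Delta=0)\ge\exp(-2BhM^{-\eta})$.

\emph{Concentration.} Changing all values of the agents in one cell changes $\Delta$ by at most $1$, since that cell can be left unused. There are $Bh$ cells of agents, so $\Pp(\Delta=0)\le\exp(-2(\E\Delta)^2/(Bh))$. Comparing the two bounds gives
\begin{equation}\label{eq:Delta}
\E\Delta\le BhM^{-\eta/2}.
\end{equation}

\emph{Matching within a group.} If $\Delta>h/2$, let all levels be empty. By \eqref{eq:Delta} this has probability at most $2BM^{-\eta/2}$. Otherwise take an optimal selection and trim it to exactly $h-\Delta$ agents and $h-\Delta$ objects in each group. Make these choices as a function of the blocking and conflict indicators only.

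Condition on those indicators. For selected agents and objects of the same group $b$, the variables $X_{ao}-\tau_b$ are independent with law $\Exp(1)$, by memorylessness. Join $a$ to $o$ if $X_{ao}\le\tau_b'$. This has probability $1-e^{-\eta v_bL/h}\ge\eta v_bL/(2h)$. Let $\nu_b:A_b\to O_b$ be a maximum matching of this graph.

Properties (i) and (ii) hold because the selection has no blocked agent and no conflict. For large $M$, Lemma~\ref{lem:gnp} applies with $d\ge\eta v_bL/4$, which tends to infinity with $M$. Together with \eqref{eq:Delta}, this gives (iii).
\end{proof}

To pass from values to ranks, call $a\in A_b$ \emph{deep} if at least $(1-\eta)n\tau_b$ unreserved objects, other than her favorites, have value at most $\tau_b$ for her. By (ii), a deep agent who receives an object in $O^-\cup O_1\cup\dots\cup O_b$ has rank greater than $(1-\eta)n\tau_b$.

The levels were chosen without examining the values of unreserved objects. Given the levels, the count in this definition is therefore binomial with parameters $(1-o(1))n$ and $1-e^{-\tau_b}$. Let $A_b^\circ$ be the set of deep agents in $A_b$. Chebyshev's inequality and (iii) give
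\begin{equation}\label{eq:deep}
\E(h-|A_b^\circ|)=o(h)\qquad\text{whenever }M\to\infty,\ \tau_b\to0\text{ and }n\tau_b\to\infty .
\end{equation}

\subsection{The worst average rank}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
By Proposition~\ref{prop:upper} and the trivial bound $\bar R\le n$, it suffices to prove the lower bound in probability.

Fix $\eta\in(0,1/10)$ and an integer $B\ge2$. The numbers $v_b=\kappa/b$ are admissible. Indeed, $u\mapsto(\kappa\min(1,t/u)-1)_+$ is nonincreasing, so the sum in \eqref{eq:adm} is at most
\[
\int_0^\infty\big(\kappa\min(1,t/u)-1\big)_+du=t\kappa\ln\kappa=t .
\]

Take $D=n^\eta$ and $K=\lceil4B/\eta\rceil$. For $w=0,1,\dots$ put
\[
h_w=\lceil n^\eta\rceil K^w,\qquad M_w=\lfloor n^{1-4\eta}/h_w\rfloor,\qquad L_w=\ln M_w,
\]
continuing as long as $h_w\le n^{1-5\eta}$. There are $O(\ln n)$ such scales, and $\sum_wBh_wM_w\le m$ for large $n$. So each scale can be given its own reserved agents and objects.

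Apply Proposition~\ref{prop:window} to the scales in increasing order. At scale $w$, let $O^-$ be the set of objects in all earlier levels. Its size is at most $Bh_w/(K-1)\le\eta h_w/2$, as required. By (i), all the levels together form a tower. Since $ne^{1-D/20}<1$, Proposition~\ref{prop:top} w.h.p.\ extends this tower to the whole market.

Write $\tau_{w,b}$ and $A_{w,b}^\circ$ for the thresholds and deep sets at scale $w$. Lemma~\ref{lem:complete} with $\ell=0$ gives $\mu\in\cP$ with
\[
\bar R(\mu)\ge(1-\eta)\sum_{w,b}|A_{w,b}^\circ|\,\tau_{w,b}.
\]
The conditions in \eqref{eq:deep} hold uniformly in $w$ and $b$. Applying Markov's inequality to $\sum_{w,b}(h_w-|A_{w,b}^\circ|)\tau_{w,b}$, we find that w.h.p.\ the sum in the last display is at least $1-o(1)$ times
\[
\sum_{w,b}h_w\tau_{w,b}=(1-3\eta)\kappa\sum_{b=1}^B\frac1b\sum_wL_w\ge(1-3\eta)\kappa\ln B\sum_wL_w .
\]
Up to errors of $O(1)$, the $L_w$ decrease from $(1-5\eta)\ln n$ to $\eta\ln n$ in steps of $\ln K$. Hence
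\[
\sum_wL_w=\big((1-5\eta)^2-\eta^2+o(1)\big)\frac{\ln^2n}{2\ln K}.
\]
For fixed $\eta$ we have $\ln B/\ln K\to1$ as $B\to\infty$. Letting $B\to\infty$ and then $\eta\to0$ gives the constant $\kappa/2$.
\end{proof}

\subsection{Profiles that can be attained}

\begin{proof}[Proof of Theorem~\ref{thm:profile} when $\Gamma(y)<1$]
We may assume $y(0)>0$. Extend $y$ by $y(u)=y(0)$ for $u<0$, and let $y$ vanish beyond $S$. Choose $\delta>0$ with $\Gamma(y)+\delta y(0)S<1$. For a mesh $\gamma>0$, put
\[
y_b=y((b-2)\gamma),\qquad v_b=\gamma(1+\delta)y_b,
\]
and let $B$ be the last index with $y_b>0$.

We claim that $v_1,\dots,v_B$ are admissible when $\gamma$ is small. With $T=t\gamma$, condition \eqref{eq:adm} reads
\[
\gamma\sum_b\big((1+\delta)y_b\min(b\gamma,T)-1\big)_+\le T .
\]
The left side vanishes for $T\le1/((1+\delta)y(0))$. Since $y$ is monotone and bounded, as $\gamma\to0$ the left side converges, uniformly in $T$, to
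\[
\int_0^\infty\big((1+\delta)y(u)\min(u,T)-1\big)_+du\le\big(\Gamma(y)+\delta y(0)S\big)T .
\]
The claim follows. Fix such a $\gamma$, and fix $\eta\in(0,1/4)$ with $(1-\eta)(1-3\eta)(1-4\eta)(1+\delta)>1$.

Take $D=k^\eta$, $h=\lfloor\gamma r\rfloor$ and $M=\lfloor k^{1-4\eta}\rfloor$. For large $n$ we have $BhM\le m$ and $\ln M\le h$. Apply Proposition~\ref{prop:window} with $O^-=\varnothing$. The thresholds satisfy $\tau_b=\Theta(k/n)$ and, by the choice of $\eta$, $(1-\eta)n\tau_b\ge ky_b$ for large $n$. By \eqref{eq:deep}, w.h.p.\ every level has $h-o(h)$ deep agents.

Proposition~\ref{prop:top} leaves at most $ne^{1-k^\eta/20}=o(h)$ agents outside the tower. So Lemma~\ref{lem:complete} gives $\mu\in\cP$ in which, for every $b\le B$, level $b$ contains $h-o(h)$ agents of rank at least $ky_b$.

Given $j$, let $b=\lceil j/(\gamma r)\rceil+1$, so that $(b-2)\gamma<j/r\le(b-1)\gamma$. If $b>B$, then $y(j/r)=0$ and there is nothing to prove. Otherwise the first $b$ levels contain $bh-o(h)\ge(b-1)\gamma r\ge j$ agents of rank at least $ky_b\ge ky(j/r)$. This proves \eqref{eq:attain}.
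\end{proof}

The two corollaries are derived in Appendix~\ref{app:cor}.

\section{Conclusion}

We found the worst welfare that is compatible with Pareto efficiency in a uniformly random market. The average rank can reach $(\kappa/2)\ln^2n$, against $\ln n$ under random serial dictatorship, and the attainable tails of the rank distribution are governed by the single functional $\Gamma$.

We have not determined the second-order term in Theorem~\ref{thm:avg} or the behavior at $\Gamma(y)=1$. The sharp constants for markets with correlated preferences or with multiple copies of each object also remain open.

\appendix

\section{Proofs of the preliminary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:sd}]
Draw an arc from $a$ to $a'$ if $a$ prefers $\mu(a')$ to $\mu(a)$. Trading along a directed cycle is a Pareto improvement, and every Pareto improvement decomposes into such cycles. So $\mu$ is efficient exactly when this digraph is acyclic. That is the case exactly when the agents can be labeled so that every arc goes from a smaller label to a larger one.
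\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Given $X_{ao}$, the number $N$ of objects that $a$ prefers to $o$ is binomial with mean at most $\lambda=n(1-e^{-X_{ao}})$. Hence $\E(1+\eta)^N\le e^{\eta\lambda}$. Since $(1+\eta)\ln(1+\eta)\ge\eta$ and $\ln(1+\eta)\ge\eta/2$, Markov's inequality gives
\[
\Pp\big(N\ge(1+\eta)\lambda+t\big)\le e^{-\eta t/2}.
\]
Take $t=8\eta^{-1}\ln n$ and sum over the $n^2$ pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gnp}]
Let $\ell=\lfloor Ne^{1-d/8}\rfloor$, and suppose that every matching misses more than $\ell$ vertices on each side. By K\"onig's theorem there are sets on opposite sides, of sizes $s\le t\le N$ with $s+t=N+\ell+1$, that have no edge between them. Then $s>Ne^{1-d/8}$, $t\ge N/2$ and $N-t<s$.

For given $s$, the number of such pairs of sets is at most
\[
2\binom Ns\binom N{N-t}\le2(eN/s)^{2s}\le2e^{ds/4}.
\]
Each pair has no edge with probability at most $e^{-pst}\le e^{-ds/2}$. The total probability is at most $2\sum_{s\ge1}e^{-ds/4}\le3e^{-d/4}$.
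\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $q\le n/(2e^2)$ be the number of agents. If no assignment exists, then by Hall's theorem some $s\ge2$ agents have all their pairs inside a set of $s-1$ objects. This has probability at most
\[
\sum_{s=2}^q\binom qs\binom n{s-1}\Big(\frac{s-1}n\Big)^{2s}\le\sum_{s\ge2}\frac sn\Big(\frac{e^2q}n\Big)^s\le\frac2n .\qedhere
\]
\end{proof}

\section{Additional proofs}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Let $y$ be the indicator of $[0,\rho]$, where $\rho>1+\sqrt2$. Then \eqref{eq:attain} says that at least $\lfloor\rho r\rfloor$ agents have rank at least $k$. The integral in the definition of $\Gamma(y)$ vanishes for $t\le1$ and is constant for $t\ge\rho$. For $t=1+\sigma\in[1,\rho]$ it equals $\sigma(\rho-1)-\sigma^2/2$, and
\[
\sigma(\rho-1)-\frac{\sigma^2}2-t=\sigma(\rho-2-\sqrt2)-\frac{(\sigma-\sqrt2)^2}2 .
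\]
If $\rho<2+\sqrt2$, this is negative on the whole interval, so $\Gamma(y)<1$. If $\rho>2+\sqrt2$, it is positive at $\sigma=\sqrt2$, so $\Gamma(y)>1$. Theorem~\ref{thm:profile} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cardinal}]
The upper bound is part of Proposition~\ref{prop:upper}. The law of $\max_{\mu\in\cP}\bar R(\mu)$ does not depend on how the uniform lists are generated, so Theorem~\ref{thm:avg} applies to the lists induced by the utilities. The lower bound then follows from \eqref{eq:RZ}.
\end{proof}

\end{document}
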